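\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}

\title{Bipartite generalized Ramsey numbers\\ at the linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(G,H,q)$ be the fewest colours in an edge-colouring of $G$ in which no copy of $H$ has fewer than $q$ colours. In 2000, Axenovich, F\"uredi and Mubayi showed that $r(K_{n,n},K_{p,p},q)$ first becomes linear in $n$ at $q=p^2-2p+3$. Joos and Mubayi found the leading constant at this threshold for $p=2$. We settle the case $p=3$ by proving that $r(K_{n,n},K_{3,3},6)=27n/44+o(n)$. We also prove that $r(K_{n,n},K_{2,3},4)=13n/20+o(n)$ and $r(K_{n,n},K_{2,4},5)=n/2+o(n)$. The asymptotics at the linear threshold are thereby determined for every complete bipartite graph on at most six vertices.
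\end{abstract}

\section{Introduction}

Ramsey theory asks how many colours are needed to edge-colour a graph without creating a monochromatic copy of a given subgraph. Erd\H{o}s and Shelah~\cite{Erdos} proposed asking for more than two colours on each copy. An \emph{$(H,q)$-colouring} of $G$ is an edge-colouring in which at least $q$ colours appear on each copy of $H$. The \emph{generalized Ramsey number} $r(G,H,q)$ is the fewest colours in such a colouring.

Erd\H{o}s and Gy\'arf\'as~\cite{EG} proved that $r(K_n,K_p,q)$ first becomes linear in $n$ at $q=\binom p2-p+3$. Finding the leading constant at this \emph{linear threshold} turned out to be much harder. Bennett, Cushman, Dudek and Pra\l{}at~\cite{BCDP} proved that $r(K_n,K_4,5)=5n/6+o(n)$. Bennett, Cushman and Dudek~\cite{BCD} proved that $r(K_n,K_5,8)=6n/7+o(n)$, matching a lower bound from~\cite{GHPSZ}.

The bipartite problem was introduced by Axenovich, F\"uredi and Mubayi~\cite{AFM}, who showed that the linear threshold for $r(K_{n,n},K_{p,p},q)$ is $q=p^2-2p+3$. For $K_{s,t}$ the corresponding value is $q=st-s-t+3$; see Li, Broersma and Wang~\cite{LBW} for a study of the unbalanced case. In the first case, $K_{2,2}=C_4$, the lower bound $2n/3$ was proved in~\cite{AFM}, and a matching construction was found more than twenty years later.

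\begin{theorem}[Joos, Mubayi \cite{JM}]\label{thm:JM}
$r(K_{n,n},K_{2,2},3)=2n/3+o(n)$.
\end{theorem}

There has since been progress on longer cycles. For example, Bal and Bennett~\cite{BB} proved that $r(K_{n,n},C_6,3)=7n/20+o(n)$. To our knowledge, however, $K_{2,2}$ is the only graph $K_{s,t}$ with $s,t\ge2$ whose constant at the linear threshold was known.

Our main result settles the next diagonal case. Equivalently, it determines how many symbols an $n\times n$ matrix needs if every $3\times 3$ submatrix is to contain at least six different symbols.

\begin{restatable}{theorem}{thmmain}\label{thm:33}
For all $n\ge3$ we have $r(K_{n,n},K_{3,3},6)\ge(27n+3)/44$. Moreover,
\[r(K_{n,n},K_{3,3},6)=\frac{27}{44}\,n+o(n).\]
\end{restatable}

We also settle the two unbalanced cases on at most six vertices.

\begin{restatable}{theorem}{thmtwothree}\label{thm:23}
$r(K_{n,n},K_{2,3},4)=13n/20+o(n)$.
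\end{restatable}

\begin{restatable}{theorem}{thmtwofour}\label{thm:24}
$r(K_{n,n},K_{2,4},5)=n/2+o(n)$.
\end{restatable}

The colour classes in Theorem~\ref{thm:JM} consist almost entirely of three-edge stars. Each of our results needs a different structure. For $K_{3,3}$ we use four-edge stars, four-edge paths and a six-edge tree, in the ratio $2:2:1$, with the non-edges of the paths and trees covered by the stars. For $K_{2,3}$ we use three-edge paths and four-edge stars, and for $K_{2,4}$ we use hexagons.

Our lower bounds refine the count of monochromatic two-edge paths used for $C_4$ in~\cite{AFM}. Our upper bounds use conflict-free hypergraph matchings, which were developed independently by Delcourt and Postle~\cite{DP} and by Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}. We apply the covering version due to Joos, Mubayi and Smith~\cite{JMS}. The encoding of a colouring as a matching on pairs of vertices and vertex--colour pairs is taken from~\cite{JM}. The idea of setting aside random vertex--colour pairs to keep a colour away from a vertex comes from~\cite{BCDP,JM}. Our packings are also related to the induced packings of Frankl and F\"uredi~\cite{FF} and their locally sparse version in~\cite{LSZ}. The new ingredients are the coloured graphs that we pack, a criterion (Lemma~\ref{lem:template}) for such a graph to be usable, and the lower bounds showing that our choices are optimal.

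Section~\ref{sec:cf} contains the matching theorem that we need. We prove Theorem~\ref{thm:33} in Section~\ref{sec:33} and Theorems~\ref{thm:23} and~\ref{thm:24} in Section~\ref{sec:2t}. Section~\ref{sec:concl} lists some open questions.

\section{Conflict-Free Hypergraph Matchings}\label{sec:cf}

We state a special case of the main theorem of~\cite{JMS}. It gives an almost perfect matching in one hypergraph, completed by edges of a second hypergraph, so that prescribed sets of edges are avoided throughout.

We identify a hypergraph $\cH$ with its edge set and use the following notation.
\begin{itemize}
\item $S^{(j)}$ is the family of $j$-element subsets of a set $S$, and $[m]:=\{1,\dots,m\}$.
\item $\Delta_j(\cH)$ is the largest number of edges containing a given set of $j$ vertices.
\item A matching is \emph{$P$-perfect} if it covers every vertex of $P$.
\item Given a family $\cC$ of sets of edges, called \emph{conflicts}, a matching is \emph{$\cC$-free} if it contains no member of $\cC$. We write $\cC_j$ for the hypergraph formed by the conflicts of size $j$.
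\end{itemize}

Let $P,Q,R$ be disjoint sets and let $\cH=\cH_1\cup\cH_2$. Each edge of $\cH_1$ consists of $p_1$ vertices of $P$ and $p_2$ vertices of $Q$. Each edge of $\cH_2$ consists of one vertex of $P$ and two of $R$. Let $\cC$ be a family of subsets of $\cH_1$, and let $\cD$ be a family of subsets of $\cH$. For $x\in P$, let $\cD_x^{i,j}$ be the set of conflicts in $\cD$ having $i$ edges in $\cH_1$ and $j$ edges in $\cH_2$, one of the latter containing $x$.

\begin{definition}\label{def:bounded}
We say that $(\cH,\cC,\cD)$ is \emph{$(d,b,\ell,\ep)$-bounded} if the following conditions hold for all $i,j$ and all distinct $x,y\in P$.
\begin{enumerate}[label=(H\arabic*)]
\item $\Delta_1(\cH_1)\le d$, and each vertex of $P$ has degree at least $(1-d^{-\ep})d$ in $\cH_1$.
\item $\Delta_2(\cH_1)\le d^{1-\ep}$.
\item In $\cH_2$, each vertex of $P$ has degree $b$ and each vertex of $R$ has degree at most $\ell b$.
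\item $\Delta_2(\cH_2)\le d^{-\ep}b$.
\end{enumerate}
\begin{enumerate}[label=(C\arabic*)]
\item Each conflict in $\cC$ has size between $3$ and $\ell$.
\item $\Delta_1(\cC_j)\le\ell d^{j-1}$.
\item $\Delta_{j'}(\cC_j)\le d^{j-j'-\ep}$ for $2\le j'<j$.
\end{enumerate}
\begin{enumerate}[label=(D\arabic*)]
\item Each conflict in $\cD$ has size between $3$ and $\ell$ and contains at least two edges of $\cH_2$.
\item $|\cD_x^{i,j}|\le\ell d^ib^j$.
\item For $i'\in[i]$, any $i'$ edges of $\cH_1$ lie together in at most $d^{i-i'-\ep}b^j$ members of $\cD_x^{i,j}$.
\item $|\cD_x^{i,j}\cap\cD_y^{i,j}|\le d^{i-\ep}b^j$.
\end{enumerate}
\end{definition}

Note that the vertices of $Q$ are allowed to have small degree.

\begin{theorem}[Joos, Mubayi, Smith \cite{JMS}]\label{thm:JMS}
For all positive integers $p_1,p_2$ and $\ell\ge3$ there is $\ep_0>0$ such that, for every $\ep\in(0,\ep_0)$, the following holds for all sufficiently large $d$. If $d^{\ep}\le|P|\le|P\cup Q\cup R|\le\exp(d^{\ep^3})$ and $(\cH,\cC,\cD)$ is $(d,b,\ell,\ep)$-bounded, then $\cH$ has a $P$-perfect $(\cC\cup\cD)$-free matching.
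\end{theorem}

\section{Proof of Theorem~\ref{thm:33}}\label{sec:33}

We begin by recalling the statement.
\thmmain*

We call the vertices on the two sides of a bipartite graph \emph{rows} and \emph{columns}. The sets of rows and columns of $K_{n,n}$ are $X$ and $Y$. In an edge-coloured graph, a \emph{cherry} is a monochromatic path with two edges, and two vertices are \emph{linked} if they are the ends of a cherry.

The following lower bound is proved in Subsection~\ref{sub:lower}.

\begin{lemma}\label{lem:lower}
For $n\ge3$, every $(K_{3,3},6)$-colouring of $K_{n,n}$ has at least $(27n+3)/44$ colours.
\end{lemma}

For the upper bound we pack copies of a fixed coloured graph. We set this up for all three of our theorems at once. Let $H=K_{s,t}$ be one of $K_{2,3}$, $K_{2,4}$, $K_{3,3}$, and let $q:=st-s-t+3$.

For a set $C$ of coloured edges, let $V(C)$ be the set of vertices that it meets. The \emph{points} of $C$ are its vertices together with its colours, and $S(C)$ denotes the set of these points. Define
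\[\sigma(C):=|S(C)|-|C|.\]
A copy of $H$ has fewer than $q$ colours if and only if its edge set has $\sigma\le2$. A non-empty set $C$ is \emph{small} if it meets at most $s$ vertices on one side and at most $t$ on the other. It is \emph{tight} if it is small and $\sigma(C)=2$. For example, a single edge is tight.

Let $\Gamma$ be an edge-coloured bipartite graph without isolated vertices. Write $e(\Gamma)$ for its number of edges and $u(\Gamma)$ for its number of linked pairs. Write $w(\Gamma)$ for its number of \emph{incidences}, that is, pairs $(v,c)$ such that $v$ lies in an edge of colour $c$.

\begin{definition}
We call $\Gamma$ an \emph{$H$-template} if it has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item Every small set of edges has $\sigma\ge2$, and every copy of $H$ in $\Gamma$ has $\sigma\ge3$.
\item If $C$ is tight, then every row in $V(C)$ is adjacent in $\Gamma$ to every column in $V(C)$.
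\item $u(\Gamma)<e(\Gamma)$.
\item If $H=K_{2,4}$, then any two vertices on the same side are linked.
\end{enumerate}
\end{definition}

Our main technical lemma, proved in Subsection~\ref{sub:template}, is as follows.

\begin{lemma}\label{lem:template}
If $\Gamma$ is an $H$-template, then
\[r(K_{n,n},H,q)\le\frac{w(\Gamma)}{2e(\Gamma)}\,n+o(n).\]
\end{lemma}

There is a convenient way to check (T1) when $\Gamma$ is complete bipartite. For rows $x_1,x_2$, let $G(x_1,x_2)$ be the multigraph on the colours which, for each column $y$, has an edge joining the colours of $x_1y$ and $x_2y$. This edge is a loop if the two colours agree. Suppose that $V(C)$ contains no rows other than $x_1,x_2$, and let $J$ be the set of columns lying in two edges of $C$. Then
\begin{equation}\label{eq:tworows}
\sigma(C)=|V(C)\cap\{x_1,x_2\}|+\#\{\text{colours of }C\}-|J|.
\end{equation}
In particular, a non-empty $C$ has $\sigma(C)\ge2$ whenever the edges of $G(x_1,x_2)$ indexed by $J$ meet at least $|J|$ vertices.

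We can now deduce the theorem from the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:33}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, fix $M\ge2$. Take distinct colours $\nu,\nu'$ and $\alpha_j,\beta_j,\gamma_j,\lambda_j,\mu_j$ for $j\in\mathbb Z_M$. Let $\Gamma$ be a complete bipartite graph with two rows $x_1,x_2$. We describe each column $y$ by the ordered pair of colours on $x_1y$ and $x_2y$. The columns are
\begin{itemize}
\item $(\alpha_j,\alpha_j)$, $(\beta_j,\beta_j)$ and $(\gamma_j,\gamma_j)$, for each $j$;
\item $(c,\lambda_j)$ and $(\mu_j,c)$, for each $j$ and each $c\in\{\alpha_j,\beta_j,\gamma_j,\gamma_{j+1}\}$;
\item one further column $(\nu,\nu')$.
\end{itemize}
There are $11M+1$ columns, so $e(\Gamma)=22M+2$.

Each of the colours $\alpha_j,\beta_j$ forms a path with four edges, and each of $\lambda_j,\mu_j$ forms a star with four edges. The colour $\gamma_j$ forms a tree with six edges, in which $x_1$ and $x_2$ both have degree three. So the $5M+2$ colour classes are all trees, and
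\[w(\Gamma)=e(\Gamma)+5M+2=27M+4.\]
The number of cherries whose ends are columns is $2M\cdot2+2M\cdot6+M\cdot6=22M$. There is only one pair of rows. Hence $u(\Gamma)\le22M+1$, which gives (T3).

Property (T2) holds because $\Gamma$ is complete bipartite, and (T4) does not apply. The multigraph $G(x_1,x_2)$ is a simple graph with a loop added at each of $\alpha_j,\beta_j,\gamma_j$, and no two of these looped vertices are adjacent. Thus one vertex spans at most one edge, and two vertices span at most two edges. It follows that any $i\le3$ edges meet at least $i$ vertices. By~\eqref{eq:tworows}, every small set has $\sigma\ge2$. As $\Gamma$ contains no $K_{3,3}$, this proves (T1).

Lemma~\ref{lem:template} now gives
\[r(K_{n,n},K_{3,3},6)\le\frac{27M+4}{44M+4}\,n+o(n).\]
Since $M$ can be arbitrarily large, the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sub:lower}

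Given a colouring of $K_{n,n}$, a \emph{component} is a connected component of a colour class that has at least one edge. A pair of vertices is \emph{private} if it is the pair of ends of exactly one cherry. For a component $K$, let $p(K)$ be the number of private pairs whose cherry lies in $K$. The ends of a cherry are on the same side, so
\begin{equation}\label{eq:private}
\sum_K p(K)\le2\binom n2=n(n-1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix a $(K_{3,3},6)$-colouring with $N$ colours. Adding an edge to a set adds at most one colour, so we have the following.
\begin{itemize}
\item[$(*)$] Within three rows and three columns, there are no five edges of one colour, no six edges with at most two colours, and no seven edges with at most three colours.
\end{itemize}

A \emph{twin star} is a tree with exactly two vertices on one side, called its \emph{centres}, and at least three on the other. Its centres have one common neighbour, the \emph{hinge}, and all remaining vertices are leaves.

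\begin{claim}\label{clm:shapes}
Each component is a star, a path with three edges, a twin star, or a $4$-cycle that forms an entire colour class.
\end{claim}
\begin{proof}[Proof of Claim]
A monochromatic $4$-cycle and any further edge of its colour would violate $(*)$. So consider a component $K$ with no $4$-cycle.

Suppose that $K$ has at least three vertices on each side. We delete leaves from a spanning tree until each side has exactly three vertices. This is possible: if one side has three vertices and the other has more, then at most two vertices on the larger side are not leaves. The resulting tree has five edges, contradicting $(*)$.

So some side of $K$ has at most two vertices. If it has two, they have exactly one common neighbour in $K$. The claim follows.
\end{proof}

A \emph{gap} of a twin star is an edge of $K_{n,n}$ joining one centre to a leaf attached to the other centre. A twin star with $e$ edges has $e-2$ gaps. We state the next claim for centres in $X$; the symmetric statement holds for centres in $Y$.

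\begin{claim}\label{clm:twin}
Let the component $K$ be a twin star with centres $x_1,x_2\in X$ and hinge $y_0$.
\begin{enumerate}[label=(\alph*)]
\item The ends of each cherry of $K$ with middle vertex $x_1$ or $x_2$ form a private pair.
\end{enumerate}
Suppose also that $y$ is a leaf of $K$ attached to $x_1$, so that $x_2y$ is a gap of $K$.
\begin{enumerate}[label=(\alph*),resume]
\item The component containing $x_2y$ is a star centred at $x_2$, possibly a single edge.
\item If $x_2y'$ is another edge of this star, then $\{y,y'\}$ is private.
\item The edge $x_2y$ is not a gap of any other twin star component with centres in $X$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
Any three columns of $K$ that include $y_0$ lie in four edges of $K$ in total.

For (a), suppose that the ends of the cherry are also the ends of a second cherry. The second cherry has no edge in $K$, as otherwise $K$ would contain a $4$-cycle. Choose three columns of $K$ that include $y_0$ and both ends. The four edges of $K$ at these columns and the second cherry violate $(*)$.

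For the rest, let $L$ be the path $yx_1y_0x_2$ in $K$. Let $c$ be the colour of $x_2y$, which differs from the colour of $K$.

A second edge of colour $c$ at $y$, together with $x_2y$ and four edges of $K$ at three columns including $y_0$ and $y$, would violate $(*)$. So would a path $yx_2y'x$ of colour $c$ together with $L$. This proves (b).

For (c), note that $y'\ne y_0$, and suppose that $yxy'$ is a cherry with $x\ne x_2$. If $x\ne x_1$, then $L$ and the cherries $yx_2y'$ and $yxy'$ give seven edges with at most three colours. If $x=x_1$, then $L$, $x_1y'$ and $yx_2y'$ give six edges with two colours. Both cases violate $(*)$.

For (d), a second such twin star would contain a path $yx_1'y_0'x_2$. This path is edge-disjoint from $L$, and the two paths violate $(*)$.
\end{proof}

For a component $K$, let $g(K)$ be its number of gaps, taken to be zero unless $K$ is a twin star. Let $h(K)$ count the pairs $(f,K')$ such that $f$ is an edge of $K$ and a gap of the twin star component $K'$. Then $\sum_Kg(K)=\sum_Kh(K)$. By Claim~\ref{clm:twin}(b), $h(K)=0$ unless $K$ is a star. Define the \emph{weight}
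\[\omega(K):=8e(K)-3p(K)-2g(K)+2h(K).\]
By~\eqref{eq:private},
\begin{equation}\label{eq:total}
\sum_K\omega(K)\ge8n^2-3n(n-1)=5n^2+3n.
\end{equation}

\begin{claim}\label{clm:weight}
Every component that is a tree has weight at most $22$.
\end{claim}
\begin{proof}[Proof of Claim]
First let $K$ be a twin star whose centres have degrees $d_1,d_2$. By Claim~\ref{clm:twin}(a),
\[\omega(K)\le8(d_1+d_2)-3\binom{d_1}2-3\binom{d_2}2-2(d_1+d_2-2)=4+\sum_{i=1}^2\frac{3d_i(5-d_i)}2\le22.\]

Next let $K$ be a path $y_1x_1y_2x_2$, and suppose that neither $\{y_1,y_2\}$ nor $\{x_1,x_2\}$ is private. Then there are cherries $y_1xy_2$ and $x_1yx_2$ other than those of $K$, and $x,y\notin V(K)$ because $K$ is a component. These cherries and $K$ give seven edges that violate $(*)$. So $p(K)\ge1$ and $\omega(K)\le21$.

If $K$ is a single edge, then $h(K)\le2$ by Claim~\ref{clm:twin}(d), so $\omega(K)\le12$.

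Finally, let $K$ be a star with $k\ge2$ edges, centred at a row, say. Let $m$ be the number of pairs of its leaves that are not private. We show that these pairs are disjoint. Otherwise there are leaves $y,y',y''$ and cherries $yxy'$ and $y'x'y''$ outside $K$. If $x\ne x'$, these cherries and the edges of $K$ at $y,y',y''$ give seven edges with at most three colours. If $x=x'$, they give six edges with at most two colours. Both cases violate $(*)$.

By Claim~\ref{clm:twin}(b) and (d), each edge of $K$ is a gap of at most one twin star. By Claim~\ref{clm:twin}(c), the $2m$ edges leading to the non-private pairs are not gaps. Hence $h(K)\le k-2m$, and
\[\omega(K)\le8k-3\left(\binom k2-m\right)+2(k-2m)\le10k-3\binom k2\le22.\]
The last expression is largest at $k=4$.
\end{proof}

Suppose that $\kappa$ components are trees and $\kappa'$ are $4$-cycles. A $4$-cycle has weight at most $32$, so \eqref{eq:total} and Claim~\ref{clm:weight} give
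\[22(\kappa+2\kappa')\ge22\kappa+32\kappa'\ge5n^2+3n.\]
If a colour class is a forest, then its number of edges plus its number of components is at most $2n$. If it is a $4$-cycle, then its number of edges plus two is $6\le2n$. Summing over the colours,
\[2nN\ge n^2+\kappa+2\kappa'\ge\frac{27n^2+3n}{22}.\]
This completes the proof of Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:template}}\label{sub:template}

We will pack copies of $\Gamma$ so that two copies never share an edge, a linked pair or an incidence. Other pairs of points may be shared, but only if they belong to a sparse set chosen in advance. This prevents two copies from combining to give a small set with $\sigma\le2$. All larger combinations can then be forbidden as conflicts.

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Write $e,u,w$ for $e(\Gamma),u(\Gamma),w(\Gamma)$, and let $k$ be the number of points of $\Gamma$. By (T3), every sufficiently small $\rho\in(0,1/4)$ satisfies $u<(1-\rho)e$. Fix such a $\rho$. Let $Z$ and $Z'$ be disjoint sets of \emph{main} and \emph{reserve} colours, with
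\[|Z|=N:=\left\lceil\frac{wn}{2e(1-2\rho)}\right\rceil\qquad\text{and}\qquad|Z'|=b:=\lceil\rho n\rceil.\]
It suffices to find, for all large $n$, an $(H,q)$-colouring of $K_{n,n}$ with colours in $Z\cup Z'$. Implicit constants below depend only on $\Gamma$ and $\rho$.

A \emph{placement} is an injection $\phi$ from the points of $\Gamma$ to $X\cup Y\cup Z$ that maps the colours into $Z$, one side of $\Gamma$ into $X$, and the other side into $Y$. Both assignments of the sides are allowed. Let $\Phi$ be the set of placements. Then $|\Phi|=\Theta(n^k)$, and any $j$ given points lie in the image of $O(n^{k-j})$ placements.

Let
\[B:=X^{(2)}\cup Y^{(2)}\cup\big((X\cup Y)\times Z\big),\]
and regard its elements as unordered pairs of points. For $\phi\in\Phi$ we define three sets.
\begin{itemize}
\item $E_\phi\subseteq E(K_{n,n})$ consists of the images of the edges of $\Gamma$.
\item $U_\phi\subseteq B$ consists of the images of the linked pairs and incidences of $\Gamma$.
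\item $W_\phi$ consists of the pairs in $B\setminus U_\phi$ that lie in the image of $\phi$.
\end{itemize}
Given $W\subseteq B$, call $\phi$ \emph{admissible} if $U_\phi\cap W=\emptyset$ and $W_\phi\subseteq W$.

\begin{claim}\label{clm:regular}
There are $W\subseteq B$ and $d=\Theta(n^{k-2})$ with the following properties. Each edge of $K_{n,n}$ lies in $E_\phi$ for between $d-2n^{k-7/3}$ and $d$ admissible placements $\phi$. Each pair in $B$ lies in $U_\phi$ for at most $d$ admissible placements $\phi$.
\end{claim}
\begin{proof}[Proof of Claim]
Put each pair of $B$ into $W$ independently with probability $\rho$. Each placement is admissible with the same constant probability $\pi>0$. The set $\Phi$ is invariant under permuting each of $X,Y,Z$ and under exchanging $X$ with $Y$. So the expected count for an edge of $K_{n,n}$ is
\[d_0:=\frac{\pi|\Phi|e}{n^2}=\Theta(n^{k-2}).\]
The count for a pair $z\in B$ is zero if $z\in W$. Conditional on $z\notin W$, its expectation is
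\[\frac{\pi|\Phi|u}{(1-\rho)n(n-1)}\qquad\text{or}\qquad\frac{\pi|\Phi|w}{(1-\rho)2nN},\]
according as $z$ is a pair of vertices or a vertex--colour pair. By the choice of $\rho$ and $N$, both are at most $d_0$ when $n$ is large.

Consider the count for a fixed edge or pair $z$. Changing whether another pair $z'$ lies in $W$ affects only placements whose image contains $z\cup z'$. So it changes the count by $O(n^{k-3})$ for the $O(n)$ pairs $z'$ that meet $z$, and by $O(n^{k-4})$ for the $O(n^2)$ other pairs. The squares of these bounds sum to $O(n^{2k-5})$. By McDiarmid's inequality~\cite{McD}, a deviation of more than $n^{k-7/3}$ from the (conditional) mean has probability $\exp(-\Omega(n^{1/3}))$. A union bound over the $O(n^2)$ choices of $z$ proves the claim with $d:=d_0+n^{k-7/3}$.
\end{proof}

Fix such $W$ and $d$. We now define the hypergraph $\cH$. Let
\[P:=E(K_{n,n}),\qquad Q:=B\cup(X\cup Y\cup Z)^{(3)}\cup\Phi,\qquad R:=(X\cup Y)\times Z'.\]
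For each admissible $\phi$, the hypergraph $\cH_1$ has an edge
\[E_\phi\cup U_\phi\cup(\operatorname{im}\phi)^{(3)}\cup\{\phi\},\]
which we call a \emph{block}. For each $xy\in P$ and $c\in Z'$, the hypergraph $\cH_2$ has an edge $\{xy,(x,c),(y,c)\}$, which we call a \emph{singleton}. A block colours $E_\phi$ as the image of $\Gamma$, and a singleton gives $xy$ the colour $c$. Thus a $P$-perfect matching determines an edge-colouring of $K_{n,n}$.

A \emph{configuration} is a matching $\{h_1,\dots,h_m\}$ in $\cH$ with $m\ge2$, together with non-empty sets $C_i\subseteq h_i\cap P$ whose union $C$ is small. Each $C_i$ is coloured by $h_i$, and we write $C_I:=\bigcup_{i\in I}C_i$ for $I\subseteq[m]$. The sets $C_i$ are disjoint, so $m\le9$. By (T1), $\sigma(C_i)\ge2$ for every $i$.

\begin{claim}\label{clm:two}
Every configuration with $m=2$ has $\sigma(C)\ge3$.
\end{claim}
\begin{proof}[Proof of Claim]
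Let $z:=S(C_1)\cap S(C_2)$, so that
\[\sigma(C)=\sigma(C_1)+\sigma(C_2)-|z|.\]
We have $|z|\le2$. Indeed, two disjoint blocks share no triple of points, and the three points of a singleton belong together to no other edge of $\cH$. Suppose for a contradiction that $\sigma(C)\le2$. Then $C_1$ and $C_2$ are both tight and $|z|=2$.

The pair $z$ does not consist of a row and a column, since by (T2) the edge joining them would lie in both $h_1$ and $h_2$. If one of $h_1,h_2$ is a singleton, it follows that $z$ consists of a vertex and a reserve colour. Then both are singletons and they share an element of $R$, which is impossible.

So $h_1,h_2$ are blocks, with placements $\phi_1,\phi_2$. If $z\in U_{\phi_1}$, then $z\in B\setminus W$. As $\phi_2$ is admissible, this forces $z\in U_{\phi_2}$, although $h_1$ and $h_2$ are disjoint. By symmetry we conclude that
\begin{equation}\label{eq:unused}
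z\notin E_{\phi_i}\cup U_{\phi_i}\qquad\text{for }i=1,2.
\end{equation}

If $C_i$ is a star, then $\sigma(C_i)$ is one more than its number of colours, so $C_i$ is monochromatic. Every pair of its points is then an edge, a linked pair or an incidence, contradicting~\eqref{eq:unused}. Hence each of $C_1,C_2$ meets at least two rows and at least two columns.

If $H$ is $K_{2,3}$ or $K_{3,3}$, then $C$ meets at most three rows and three columns. So $C_1$ and $C_2$ share a row and a column, which we have ruled out. If $H=K_{2,4}$, then $C$ meets only two vertices on one side, and these two vertices form $z$. By (T4) we have $z\in U_{\phi_1}$, contradicting~\eqref{eq:unused}.
\end{proof}

Call a configuration \emph{critical} if $\sigma(C)\le2$ and $\sigma(C_I)\ge3$ whenever $2\le|I|<m$. The \emph{conflicts} are the matchings $\{h_1,\dots,h_m\}$ of critical configurations. Let $\cC$ consist of the conflicts containing only blocks, and let $\cD$ consist of the others. By Claim~\ref{clm:two}, every conflict has size between $3$ and $9$.

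\begin{claim}\label{clm:count}
Let $F$ be a non-empty set of edges of $\cH$, and let $i+j\ge1$. The number of conflicts consisting of $F$, $i$ further blocks and $j$ further singletons is $O(d^ib^j)$. If $|F|\ge2$, then it is $O(d^ib^j/n)$.
\end{claim}
\begin{proof}[Proof of Claim]
We count critical configurations in which $F=\{h_a:a\in I\}$. There are $O(1)$ choices for the sets $C_a$ with $a\in I$, and $O(1)$ choices for the isomorphism type of the coloured set $C$ with its partition into $C_1,\dots,C_m$. There are then $O(n^{|S(C)|-|S(C_I)|})$ choices for the remaining points of $C$, and these determine every $C_a$.

Now let $a\notin I$. If $h_a$ is a block, then $|S(C_a)|\ge|C_a|+2$, so the number of choices for $h_a$ is
\[O(n^{k-|S(C_a)|})=O(dn^{-|C_a|}).\]
If $h_a$ is a singleton, then it is determined by $C_a$, and $1=O(bn^{-|C_a|})$. Multiplying, the total is
\[O\big(d^ib^jn^{|S(C)|-|S(C_I)|-|C|+|C_I|}\big)=O\big(d^ib^jn^{\sigma(C)-\sigma(C_I)}\big).\]
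Here $\sigma(C)\le2\le\sigma(C_I)$, and $\sigma(C_I)\ge3$ if $|I|\ge2$.
\end{proof}

\begin{claim}\label{clm:bounded}
There is a constant $\ell$ such that, for each fixed $\ep\in(0,\frac1{3k})$ and all large $n$, the triple $(\cH,\cC,\cD)$ is $(d,b,\ell,\ep)$-bounded.
\end{claim}
\begin{proof}[Proof of Claim]
Take $\ell\ge9$ to be larger than all the implicit constants below, and note that $n^{-1/3}=o(d^{-\ep})$.

A triple of points lies in $O(n^{k-3})$ blocks, and an element of $\Phi$ lies in at most one. Together with Claim~\ref{clm:regular}, this gives (H1). Any two distinct vertices of $\cH_1$ outside $\Phi$ involve at least three points between them. So $\Delta_2(\cH_1)=O(d/n)$, which gives (H2). In $\cH_2$, the vertices of $P$ have degree $b$, those of $R$ have degree $n=O(b)$, and $\Delta_2(\cH_2)=1$. This gives (H3) and (H4).

We have already seen (C1). Conditions (C2) and (C3) are the case $j=0$ of Claim~\ref{clm:count}.

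For (D1), suppose that a critical configuration has exactly one singleton, say $h_m$. Its colour appears nowhere else in $C$, so deleting $C_m$ removes one edge and at least one point. Then $\sigma(C_{[m-1]})\le\sigma(C)\le2$. This contradicts criticality, as $m\ge3$.

For (D2), choose the singleton containing $x$ in $b$ ways and apply Claim~\ref{clm:count}. This gives $|\cD_x^{i,j}|=O(d^ib^j)$.

For (D3), again choose the singleton containing $x$, and let $F$ consist of this singleton and the $i'$ given blocks. By (D1), $F$ is a proper subset of each conflict being counted. So there are $O(d^{i-i'}b^j/n)$ such conflicts.

For (D4), choose the singletons containing $x$ and $y$ in $b^2$ ways, and let $F$ consist of these two. Conflicts have size at least three, so Claim~\ref{clm:count} gives a total of $O(d^ib^j/n)$.
\end{proof}

Choose $\ep<\frac1{3k}$ small enough for Theorem~\ref{thm:JMS}. The size condition in that theorem holds, since $|P|=n^2$ and $\cH$ has $O(n^k)$ vertices. We obtain a $P$-perfect matching containing no conflict, and hence a colouring of $K_{n,n}$ with colours in $Z\cup Z'$.

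Suppose that some copy of $H$ has fewer than $q$ colours, and let $C$ be its edge set. Then $C$ is small and $\sigma(C)\le2$. Partition $C$ into sets $C_1,\dots,C_m$ according to the edges of the matching that cover it. By (T1), we have $m\ge2$. Choose a minimal $I\subseteq[m]$ with $|I|\ge2$ and $\sigma(C_I)\le2$. The sets $C_i$ with $i\in I$ form a critical configuration, so the matching contains a conflict. This contradiction completes the proof of Lemma~\ref{lem:template}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:23} and~\ref{thm:24}}\label{sec:2t}

Both upper bounds follow from Lemma~\ref{lem:template}, so in each case we need only a counting argument and a template. We continue to use the terms \emph{component} and \emph{private} from Subsection~\ref{sub:lower}.

\thmtwothree*

\begin{proof}
Fix a $(K_{2,3},4)$-colouring of $K_{n,n}$ with $N$ colours, where $n\ge3$. No copy of $K_{2,3}$ contains four edges of one colour, or five edges with at most two colours.

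A component that is not a star contains a path with three edges. This path and any further edge of the component meeting it would be four edges of one colour in a copy of $K_{2,3}$. So each component is a star or a three-edge path.

Let $K$ be a component with at least three edges. The ends of each cherry of $K$ form a private pair. Otherwise, three edges of $K$ including this cherry, together with a second cherry with the same ends, would be five edges with at most two colours in a copy of $K_{2,3}$. So $4e(K)-p(K)$ equals $10$ for a three-edge path, and equals $4k-\binom k2\le10$ for a star with $k\ge3$ edges. For smaller components it is at most $8$.

If there are $\kappa$ components, then \eqref{eq:private} gives $10\kappa\ge4n^2-n(n-1)\ge3n^2$. Every colour class is a forest, so $2nN\ge n^2+\kappa$. Hence $N\ge13n/20$.

For the upper bound, fix $M\ge1$ and construct $\Gamma$ as follows. Start with an edge $x_0y_0$, and add $2M$ internally disjoint paths $L_i=y_0x_iy_ix_0$. Then add $M$ copies of $K_{1,4}$ on new, disjoint sets of vertices. Give the edge $x_0y_0$, each path and each star its own colour. We have
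\[e(\Gamma)=10M+1,\qquad u(\Gamma)=10M,\qquad w(\Gamma)=13M+2.\]
So (T3) holds. Also $\Gamma$ contains no $K_{2,3}$.

It remains to check (T1) and (T2) for a small set $C$. Different connected components of $\Gamma$ have no common points, so $\sigma$ is additive over them. We may therefore assume that $C$ lies in one of them. If this is a star, then $\sigma(C)=2$ and the conclusion of (T2) holds. Otherwise,
\[\sigma(C)=|V(C)\cap\{x_0,y_0\}|+\sum_{i}\tau_i,\qquad\text{where }\tau_i:=|V(C)\cap\{x_i,y_i\}|+1-|C\cap L_i|,\]
and the sum is over the paths $L_i$ with an edge in $C$. Here $\tau_i=0$ if $L_i\subseteq C$, and $\tau_i=2$ if $C\cap L_i=\{x_iy_i\}$. In every other case $\tau_i=1$ and $V(C)$ contains $x_0$ or $y_0$.

If $x_0,y_0\in V(C)$, then $\sigma(C)\ge2$, with equality only if $C$ consists of whole paths and possibly $x_0y_0$. A small set contains at most one whole path. So in the case of equality, $V(C)$ induces an edge or a $4$-cycle in $\Gamma$. If at most one of $x_0,y_0$ lies in $V(C)$, then again $\sigma(C)\ge2$, with equality only if $C$ is a single edge or a cherry. This proves (T1) and (T2).

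Lemma~\ref{lem:template} gives the upper bound $\frac{13M+2}{20M+2}n+o(n)$, and $M$ can be arbitrarily large.
\end{proof}

\thmtwofour*

\begin{proof}
Fix a $(K_{2,4},5)$-colouring of $K_{n,n}$, where $n\ge4$, and suppose that some colour class has more than $2n$ edges. Repeatedly deleting vertices of degree at most one leaves a subgraph of minimum degree at least two with more edges than vertices. This subgraph has a vertex $x$ of degree at least three. Choose a vertex $x'\ne x$ with a common neighbour $y$ in the subgraph. Take three of its edges at $x$ and two at $x'$, including $xy$ and $x'y$. These five edges have the same colour and lie in a copy of $K_{2,4}$, which therefore has at most four colours. This is a contradiction, so at least $n/2$ colours are used.

For the upper bound, let $m=3^a$ with $a\ge2$. Let $\Gamma$ be the complete bipartite graph with rows $x_i$ and columns $y_i$ for $i\in\mathbb F_3^a$. Give each edge $x_iy_i$ its own colour. For $i\ne j$, colour $x_iy_j$ by the affine line $\{i,j,-i-j\}$. Each of the $m(m-1)/6$ lines then colours a hexagon.

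Any two rows $x_i,x_j$ are linked through $y_{-i-j}$, and the same holds for columns. Hence
\[e(\Gamma)=m^2,\qquad u(\Gamma)=m(m-1),\qquad w(\Gamma)=m^2+m,\]
and (T2), (T3) and (T4) hold.

For (T1), by symmetry it suffices to consider sets contained in two rows $x_i,x_j$. Let $L$ be the line through $i$ and $j$. The three columns indexed by $L$ give a connected component of $G(x_i,x_j)$ consisting of a loop and two pendant edges.

Each other line through $i$ or $j$ has degree two in $G(x_i,x_j)$, so the remaining edges form disjoint cycles. Moving along such a cycle, we alternately apply the maps $v\mapsto-i-v$ and $v\mapsto-j-v$ to the index of the column. Their composition is a non-zero translation, which has order three. So all these cycles have length six.

It follows that any $h\le3$ edges of $G(x_i,x_j)$ meet at least $h$ vertices, and any four edges meet at least five vertices. By~\eqref{eq:tworows}, this proves (T1).

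Lemma~\ref{lem:template} gives the upper bound $\frac{m+1}{2m}n+o(n)$, and $m$ can be arbitrarily large.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Our results leave the constant at the linear threshold open for $K_{s,t}$ with $s,t\ge2$ and $s+t\ge7$. The proof of Claim~\ref{clm:two} indicates the difficulty with $K_{p,p}$ for $p\ge4$. Two tight sets, each meeting two rows and two columns, can then lie in one copy of $K_{p,p}$ without sharing both a row and a column.

\begin{question}
Does $r(K_{n,n},K_{p,p},p^2-2p+3)/n$ converge for every $p$? Is its limit smaller than $2/3$ for every $p\ge3$?
\end{question}

Our templates reach the optimal constants only as their size tends to infinity, so we obtain no explicit error terms. For $K_{3,3}$, this is because each twin star links a pair of centres, and we reduce this cost by giving many twin stars the same centres.

\begin{question}
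What is the order of magnitude of $r(K_{n,n},K_{3,3},6)-27n/44$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFM} M.~Axenovich, Z.~F\"uredi and D.~Mubayi, \emph{On generalized Ramsey theory: the bipartite case}, J. Combin. Theory Ser. B \textbf{79} (2000), 66--86.

\bibitem{BB} D.~Bal and P.~Bennett, \emph{Edge-coloring $K_{n,n}$ with no 2-colored $C_{2k}$}, arXiv:2507.13329.

\bibitem{BCD} P.~Bennett, R.~Cushman and A.~Dudek, \emph{The generalized Ramsey number $f(n,5,8)=\frac67n+o(n)$}, preprint, 2024.

\bibitem{BCDP} P.~Bennett, R.~Cushman, A.~Dudek and P.~Pra\l{}at, \emph{The Erd\H{o}s--Gy\'arf\'as function $f(n,4,5)=\frac56n+o(n)$ --- so Gy\'arf\'as was right}, J. Combin. Theory Ser. B \textbf{169} (2024), 253--297.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

\bibitem{Erdos} P.~Erd\H{o}s, \emph{Problems and results on finite and infinite graphs}, in: Recent Advances in Graph Theory, Academia, Prague, 1975, 183--192.

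\bibitem{EG} P.~Erd\H{o}s and A.~Gy\'arf\'as, \emph{A variant of the classical Ramsey problem}, Combinatorica \textbf{17} (1997), 459--467.

\bibitem{FF} P.~Frankl and Z.~F\"uredi, \emph{Colored packing of sets}, in: Combinatorial Design Theory, North-Holland, Amsterdam, 1987, 165--177.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, \emph{Conflict-free hypergraph matchings}, J. Lond. Math. Soc. \textbf{109} (2024).

\bibitem{GHPSZ} E.~Gomez-Leos, E.~Heath, A.~Parker, C.~Schwieder and S.~Zerbib, \emph{New bounds on the generalized Ramsey number $f(n,5,8)$}, Discrete Math. \textbf{347} (2024).

\bibitem{JM} F.~Joos and D.~Mubayi, \emph{Ramsey theory constructions from hypergraph matchings}, arXiv:2208.12563.

\bibitem{JMS} F.~Joos, D.~Mubayi and Z.~Smith, \emph{Conflict-free hypergraph matchings and coverings}, arXiv:2407.18144.

\bibitem{LBW} X.~Li, H.~Broersma and L.~Wang, \emph{Growth rates of the bipartite Erd\H{o}s--Gy\'arf\'as function}, arXiv:2111.00879.

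\bibitem{LSZ} M.~Liu, C.~Shangguan and C.~Zhang, \emph{Sharp asymptotic bounds for uniform union-free hypergraphs}, arXiv:2605.11949.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\end{thebibliography}

\end{document}
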